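\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\op}{\approx}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lpf}{lpf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Order-Preserving Squares in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fragment $uv$ of a string is an order-preserving square if $u$ and $v$ are order-isomorphic. We show that, up to order-isomorphism, the order-preserving squares of a string of length $n$ are described by $\Oh(n)$ intervals, although there can be $\Omega(n^2)$ of them. Over any integer alphabet, we compute this description, find the longest square, and count the squares in $\Oh(n)$ expected time. We also report them in optimal output-sensitive time. This answers questions of Crochemore et al.\ [TCS 2016] and of Gawrychowski, Ghazawi, and Landau [CPM 2023]. Earlier algorithms took $\Oh(n\log n)$ or $\Oh(\sigma n)$ time for an alphabet of size $\sigma$. Further, we prove that the maximum number of runs of order-preserving squares is $\Theta(n\log\sigma)$. Both results rest on a runs theorem for arbitrary substring consistent equivalence relations, which also gives linear bounds for Cartesian tree and palindrome matching.
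\end{abstract}

\section{Introduction}

Ordinary squares, the fragments of the form $uu$, are well understood. A string of length $n$ has $\Oh(n)$ distinct squares~\cite{FS}, in fact fewer than $n$~\cite{BL}, and they can be listed in linear time~\cite{GS}. Their occurrences are grouped into $\Oh(n)$ runs, which can also be found in linear time~\cite{KK,Runs}. It is natural to ask how much of this survives when the two halves only need to have the same shape.

Two strings of equal length are order-isomorphic if their letters are in the same relative order~\cite{Kim,Kubica}. An order-preserving square, or op-square, is a fragment $uv$ with order-isomorphic arms $u$ and $v$. Kociumaka et al.~\cite{KRRW} proved that a string over $\sigma$ letters has $\Oh(\sigma^2n)$ op-squares that are distinct as words. Gawrychowski, Ghazawi, and Landau~\cite{GGL} obtained the tight bound $\Theta(\sigma n)$. For numerical data $\sigma$ can be as large as $n$, so an explicit list can have quadratic size.

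On the algorithmic side, Crochemore et al.~\cite{Index} reported all $occ$ occurrences of op-squares in $\Oh(n\log n+occ)$ time, and asked whether the longest op-square can be found in $o(n\log n)$ time. Gourdel et al.~\cite{Gourdel} represented all occurrences by $\Oh(n\log n)$ intervals. The $\Oh(\sigma n)$ time algorithm of~\cite{GGL} settles the question of Crochemore et al.\ when $\sigma=o(\log n)$. That paper in turn asks for an algorithm that reports op-squares up to order-isomorphism. Nakashima, Radoszewski, and Wale\'n~\cite{NRW} counted op-squares, both as words and up to order-isomorphism, in $\Oh(n\log n)$ time. Their algorithm also handles Cartesian tree~\cite{Park}, palindrome~\cite{Pal}, and parameterized~\cite{Baker} matching.

\subparagraph*{Our results.}
An \emph{interval of squares} is a set of squares of the same length that start at consecutive positions, and a \emph{run} is a maximal such interval. Unless stated otherwise we allow $u=v$, as in~\cite{Index,Gourdel,NRW}. The results above bound the number of runs of op-squares by $\Oh(n\min\{\sigma,\log n\})$. We determine its order. The lower bound is in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.

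\begin{theorem}\label{thm:runs}
For $2\le\sigma\le n$, the maximum number of runs of op-squares in a string of length $n$ over an alphabet of size $\sigma$ is $\Theta(n\log\sigma)$.
\end{theorem}

So the classical runs theorem fails for op-squares, and no algorithm that lists all runs can take linear time. Our main result, proved in Section~\ref{sec:algo}, is that linearity returns once order-isomorphic squares are identified.

\begin{theorem}\label{thm:main}
In any string of length $n$, the op-squares with no earlier order-isomorphic occurrence form $\Oh(n)$ intervals. Over an integer alphabet, a Las Vegas algorithm does the following in $\Oh(n)$ expected time:
\begin{enumerate}[(a),nosep]
\item computes these intervals, and hence a longest op-square and all lengths of op-squares;
\item counts the op-squares up to order-isomorphism, as words, and as occurrences.
\end{enumerate}
Each of the three families in (b) can then be reported in $\Oh(n+occ)$ time, where $occ$ is its size. All of this also holds if we require $u\ne v$, as in~\cite{GGL}.
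\end{theorem}

This answers the question of~\cite{Index} and the algorithmic question of~\cite{GGL}, in optimal time for all alphabet sizes. Randomization is used only to build suffix trees. The method is not limited to order-isomorphism.

\begin{theorem}\label{thm:other}
Under Cartesian tree, palindrome, or parameterized matching, a string of length $n$ has $\Oh(n)$ runs. Given its forward and backward suffix trees for the relation, the runs can be found, and tasks (a) and (b) solved, in $\Oh(n)$ time. Reporting takes $\Oh(n+occ)$ time.
\end{theorem}

These trees can be built in $\Oh(n)$ expected time for Cartesian tree and parameterized matching, and in $\Oh(n\sqrt{\log n})$ time for palindrome matching~\cite{CH,Park,NRW}. Thus we improve the $\Oh(n\log n)$ bound of~\cite{NRW} for each of the four relations treated there.

\subparagraph*{High-level description of our techniques.}
The earlier $\Oh(n\log n)$ bounds come from merging smaller subtrees of a suffix tree into larger ones. We instead view a potential square as a point in the plane, and subdivide the plane with a quadtree. A box is subdivided only if the period of an arm crosses a power of two nearby. This leaves $\Oh(n)$ boxes, and in each of them only two arm lengths matter. The remaining work is charged to \emph{mismatches}, which are minimal pairs of non-equivalent fragments. This part applies to every substring consistent relation.

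For order-isomorphism, a mismatch is a pair of fragments that disagree only in the comparison of the first letter with the last. We show that, at any one scale of lengths, $\Oh(n)$ fragments suffice to meet every mismatch between nearby fragments. Only $\Oh(\log\sigma)$ scales contribute this much, which gives Theorem~\ref{thm:runs}. For Theorem~\ref{thm:main}, each scale needs to be examined only in a part of the string, and these parts have total length $\Oh(n)$.

We borrow several tools. Looking for leftmost repetitions near Lempel--Ziv phrase boundaries goes back to Crochemore~\cite{Cro86} and Main~\cite{Main}. We sample with difference covers~\cite{BK}, and jump between mismatches in the manner of Landau and Vishkin~\cite{LV}. First occurrences of letters were used to bound op-squares in~\cite{KRRW,GGL}, and longest previous factors were used to count generalized squares in~\cite{NRW}.

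\section{Preliminaries}\label{sec:prelim}

Let $w=w[0..n)$ be a string. Algorithms run on the word RAM, and the letters are integers bounded by a polynomial in $n$. Logarithms are binary. We write $[a,b)$ for the fragment $w[a..b)$ together with its location, and $U+p$ for the fragment $U$ moved $p$ positions to the right.

A \emph{substring consistent equivalence relation} (SCER)~\cite{SCER} is an equivalence $\op$ on strings such that $u\op v$ implies $|u|=|v|$ and $u[i..j]\op v[i..j]$ for all $i,j$. Order-isomorphism, defined by $u[i]\le u[j]\iff v[i]\le v[j]$ for all $i,j$, is an SCER. To avoid boundary cases, we regard a nonempty interval that is not contained in $[0,n)$ as a fragment equivalent only to itself.

The pair $(a,p)$ is a \emph{square} with \emph{arm length} $p\ge1$ if $[a,a+p)\op[a+p,a+2p)$. It is an \emph{end} of its run if $(a-1,p)$ or $(a+1,p)$ is not a square.

The \emph{forward suffix tree} is the compacted trie in which every suffix spells the equivalence classes of its prefixes, followed by its own end marker. We need only its shape and its string depths. The \emph{backward suffix tree} is defined in the same way from the prefixes, read from right to left. We call the two trees together the \emph{index}. By lowest common ancestor queries~\cite{HT}, the index gives in constant time the length of the longest equivalent fragments that start, or end, at two given positions. We call these forward and backward queries. By sorting leaves, we can also partition $t$ fragments of equal length into classes in $\Oh(t\log t)$ time. The index of $w$ supports these operations for every fragment of $w$ viewed as a string of its own.

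An integer $d\ge1$ is a \emph{period} of $W=[a,b)$ if $d\ge|W|$ or $[a,b-d)\op[a+d,b)$. The smallest period is denoted by $\per(W)$.

\begin{proposition}\label{prop:per}
The following hold for every SCER.
\begin{enumerate}[(a),nosep]
\item A period $d$ of $W$ is a period of every fragment contained in $W$ or equivalent to $W$. If $U$ and $U+kd$ are both contained in $W$, then $U\op U+kd$.
\item If $U\op U+d$ with $d\ge 1$, then $d$ is a period of $U$.
\item If $[a,b)$ has periods $d<d'$ and $d<b-a$, then $[a,b-d)$ has period $d'-d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (a) and (b) follow from consistency and transitivity. Part (c) is trivial if $d'\ge b-a$. Otherwise $[a,b-d')\op[a+d',b)\op[a+d'-d,b-d)$.
\end{proof}

Periods with respect to equality are called \emph{ordinary}. By the lemma of Fine and Wilf~\cite{FW}, a string of length at least $d+d'$ with ordinary periods $d$ and $d'$ has ordinary period $\gcd(d,d')$.

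\begin{definition}
A \emph{mismatch} with \emph{shift} $p\ge1$ is a pair of non-equivalent fragments $U,U+p\subseteq[0,n)$ that become equivalent when their first letters are removed, and also when their last letters are removed. It is \emph{near} if $p/2\le|U|\le2p$. A set of fragments \emph{covers} the mismatch if it contains $U$ or $U+p$.
\end{definition}

\section{Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For $2\le\sigma\le n$, some string of length $n$ over an alphabet of size $\sigma$ has $\Omega(n\log\sigma)$ runs of op-squares.
\end{theorem}
\begin{proof}
Let $v_0=0$, and let $v_{j+1}$ be the concatenation of $3v_j$, $3v_j+2$, and $3v_j+1$, where the arithmetic is applied to each letter. Obtain $w_j$ from $v_j$ by replacing every letter $x$ with the pair $2x,2x+1$. Then $w_j$ is a permutation of length $2\cdot3^j$, and $w_{j+1}=XYZ$ with $X\op Y\op Z\op w_j$.

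Put $p=|w_j|$ and consider $(a,p)$ in $w_{j+1}$ for $0\le a\le p$. If $a$ is even, each arm has one whole pair for every position of $v_j$, and these positions come in the same order in both arms. Pairs for different positions compare as the letters of $v_j$ do, so $(a,p)$ is a square. If $a$ is odd, the first and last letters of both arms all come from one position of $v_j$. The left arm leads from $X$ to $Y$, so its first letter is smaller than its last. The right arm leads from $Y$ to $Z$, so its first letter is larger than its last. Hence $(a,p)$ is not a square.

Thus each even $a$ with $0<a<p$ gives a run consisting of one square, and this remains true in every fragment order-isomorphic to $w_{j+1}$. The string $w_k$ is a concatenation of $3^{k-j-1}$ such fragments. Its number of runs is therefore at least
\[
\sum_{j=1}^{k-1}3^{k-j-1}(3^j-1)\ \ge\ \frac{k-1}{9}\,|w_k|.
\]
For $\sigma\ge18$, take the largest $k$ with $|w_k|\le\sigma$ and repeat $w_k$ up to length $n$. For $\sigma<18$, repeat $00001$, where every $0000$ is a run with arm length 2.
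\end{proof}

We also note that the intervals in Theorem~\ref{thm:main} cannot be replaced by an explicit list. Let $16\mid m$, and concatenate the pairs $2i,\,4i+m+1$ for $0\le i<m$. Any two fragments made of $h\le m/2$ pairs are order-isomorphic. For $0\le s\le m/8$ and $3m/8\le h\le7m/16$, consider the op-square made of $2h$ pairs starting from pair $s$. Its second letter is larger than exactly $s+m/2+1$ of its letters. So these $\Omega(m^2)$ op-squares are pairwise non-isomorphic.

\section{Upper Bound}\label{sec:upper}

We first bound the number of runs in terms of mismatches, and then cover the mismatches.

\begin{theorem}\label{thm:general}
Fix an SCER, a string of length $n$, and an interval $P$ of positive integers. Suppose that $S$ covers all near mismatches with shift in $P$. Then there are $\Oh(n+|S|)$ runs with arm length in $P$. Given the index, they can be found deterministically in $\Oh(n+|S|)$ time, without knowledge of $S$.
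\end{theorem}

We describe the algorithm, and the bound on the number of runs follows from its running time. The first lemma lets us search a range of shifts in much less time than its size.

\begin{lemma}\label{lem:sample}
Let $J$ be a fragment, let $J^+$ be $J$ extended by $\delta\ge1$ positions on both sides, and let $I$ be an interval of at most $2\delta$ integers. There is a set $C$ with
\[
\{p\in I: J^+\op J^++p\}\ \subseteq\ C\ \subseteq\ \{p\in I:J\op J+p\}
\]
such that in $\Oh(\sqrt\delta\log2\delta)$ time we can find $\min C$ or determine that $C$ is empty.
\end{lemma}
\begin{proof}
Let $J=[x,y)$ and $s=\lceil\sqrt\delta\rceil$. For $0\le i<s$ put $J_i=[x-i,y+s-i)$, so that $J\subseteq J_i\subseteq J^+$. Let $C$ consist of those $p=ks+i\in I$ for which $J_i\op J_i+p$. Both inclusions follow. Since $J_i+p=J_0+ks$, only $\Oh(\sqrt\delta)$ fragments are involved, all of the same length. Sort them by class and position. For each $i$, find the smallest suitable $k$ by binary search.
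\end{proof}

\subparagraph*{Boxes.}
Represent a pair $(a,p)$ by the point $(a,b)$ with $b=a+p$. Its left arm is $[a,b)$ and its right arm is $[b,2b-a)$. A \emph{box} of side $\delta$ is a set $[\alpha,\alpha+\delta)\times[\beta,\beta+\delta)$, where $\delta$ is a power of two that divides $\alpha$ and $\beta$. For such a box and any integer $k$, put
\[
g=\beta-\alpha,\qquad L_k=[\alpha+k\delta,\beta-k\delta),\qquad R_k=L_k+g.
\]
Both $L_k$ and $R_k$ shrink as $k$ grows. Suppose that $g\ge20\delta$. Every point of the box has $|p-g|<\delta$, and its left arm contains $L_1$. Its arms, and those of $(a\pm1,p)$, are contained in $L_{-2}$ and $R_{-2}$, respectively. Moreover,
\begin{equation}\label{eq:shift}
R_{k+1}\subseteq L_k+p\subseteq R_{k-1}\qquad\text{whenever } |p-g|<\delta.
\end{equation}

We start from the smallest box containing $[0,n)^2$. A box is discarded, \emph{split} into four boxes, or declared a \emph{leaf} with at most two \emph{candidate} arm lengths, according to the following steps.
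\begin{enumerate}
\item If $g<0$, discard the box. Otherwise, if $\delta=1$, it is a leaf with candidate $g$. Otherwise, if $g<20\delta$, split it.
\item Apply Lemma~\ref{lem:sample} to $J=L_2$ and $I=(g-\delta,g+\delta)$. If $C$ is empty, discard the box. Otherwise we obtain $p_0\in I$ with $L_2\op L_2+p_0$.
\item Apply Lemma~\ref{lem:sample} to $J=L_5$ and $I=[1,2\delta]$. If $C$ is empty, the box is a leaf with candidate $p_0$. Otherwise let $d=\min C$.
\item If $d$ is a period of both $L_{-2}$ and $R_{-2}$, the box is a leaf, with candidates chosen in the proof of Lemma~\ref{lem:leaf}. Otherwise split it.
\end{enumerate}
In step 3, the set $C$ contains every period of $L_2$ that is at most $2\delta$, and every element of $C$ is a period of $L_5$. So $C=\emptyset$ implies $\per(L_2)>2\delta$, and otherwise
\begin{equation}\label{eq:d}
\per(L_5)\le d\le\per(L_2).
\end{equation}

\begin{lemma}\label{lem:leaf}
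A discarded box contains no square. A box can be processed in $\Oh(\sqrt\delta\log2\delta)$ time so that, if it is a leaf, the arm length of every end of a run in it is a candidate.
\end{lemma}
\begin{proof}
This is clear for step 1. In the later steps, every square in the box satisfies $L_1\op L_1+p$, which justifies discarding in step 2. If such a square has $p\ne p_0$, then $L_2+p\op L_2+p_0\op L_2$, so $|p-p_0|<2\delta$ is a period of $L_2$. This justifies step 3.

Consider a leaf from step 4, and let $A=\{p:|p-g|<\delta,\ p\equiv p_0\pmod d\}$. Since $R_{-2}$ has period $d$, we have $L_2\op L_2+p$ for all $p\in A$. The arm length of any square in the box is in $A$. Otherwise it would be at a positive distance smaller than $d$ from an element of $A$, and this distance would be a period of $L_2$, contrary to~\eqref{eq:d}.

Let $(a^*,p^*)$ be a square in the box with the largest arm length. Take any pair $(a,p)$ with $p\in A$ and $p<p^*$ whose arms lie in $L_{-2}$ and $R_{-2}$. Choose $a'\in[a^*,a^*+d)$ with $a'\equiv a\pmod d$. Since $p\le p^*-d$, the fragment $[a',a'+p)$ lies in the left arm of $(a^*,p^*)$. Therefore
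\[
[a,a+p)\op[a',a'+p)\op[a',a'+p)+p^*\op[a+p,a+2p),
\]
where the first and last steps use the period $d$ of $L_{-2}$ and $R_{-2}$. So $(a,p)$ is a square. It follows that every end in the box has arm length $p^*$.

For each $p\in A$, fix one point of the box with arm length $p$. It is a square if $p<p^*$ and is not if $p>p^*$. By binary search, find the largest $p_1\in A$ whose point is a square, or put $p_1=\min A-d$ if there is none. The candidates are the elements of $\{p_1,p_1+d\}\cap A$.
\end{proof}

\begin{lemma}\label{lem:boxes}
The number of processed boxes of side $\delta$ is $\Oh((n/\delta)\log2\delta)$.
\end{lemma}
\begin{proof}
It suffices to count the boxes that are split. Step 1 splits $\Oh(n/\delta)$ boxes. For a box split in step 4, let $W\in\{L_{-2},R_{-2}\}$ be a fragment without period $d$. It contains $L_2$ or the equivalent fragment $L_2+p_0$. By~\eqref{eq:d}, the numbers $q=\per(L_5)$ and $q'=\per(W)$ satisfy $q\le d<q'$, and both are periods of $L_5$.

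We claim that $\per(L_7)\le h<q'$ for some power of two $h\le2\delta$. Let $h_0$ be the smallest power of two with $h_0\ge q$. If $h_0<q'$, take $h=h_0$. Otherwise $h_0/2<q<q'\le h_0$. Then $q'-q<h_0/2$ is a period of $L_7$ by Proposition~\ref{prop:per}(c), and we take $h=h_0/2$.

By~\eqref{eq:shift}, $R_8$ is contained in $L_7+p_0\op L_7$. Hence
\[
\per(L_7)\le h<\per(L_{-2})\qquad\text{or}\qquad\per(R_8)\le h<\per(R_{-2}).
\]
Fix $h$ and the midpoint of $L_0$. The fragments $L_k$ of all boxes with this midpoint belong to one chain, in which each fragment extends the previous one by $\delta$ on both sides. The smallest period is monotone along the chain, so at most 9 of these boxes satisfy the first condition. Likewise, since $R_0$ determines the box, at most 10 boxes with a given midpoint of $R_0$ satisfy the second. There are $\Oh(n/\delta)$ midpoints and $\Oh(\log2\delta)$ values of $h$.
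\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Processing all boxes takes time $\sum_\delta\Oh(n\delta^{-1/2}\log^22\delta)=\Oh(n)$, as $\delta$ ranges over powers of two.

Fix a leaf $B$ of side $\delta$ and a candidate $p\in P$. The positions $a$ such that the point $(a,a+p)$ is in $B$ and $a+2p\le n$ form an interval $H$. Cut $H$ into $\Oh(\log2\delta)$ pieces, with sizes doubling from both ends, so that every piece $[s,t]$ stays in $H$ when extended by $t-s$ on both sides. Call a fragment $U$ \emph{good} if $U\op U+p$.

We find the squares in a piece $[s,t]$ as follows. By a backward query, find the smallest $a\ge s$ such that $[a,s+p)$ is good. No position of $[s,a)$ starts a square. While $a\le t$, do the following.
\begin{enumerate}[(i)]
\item By a forward query, find the smallest $y$ such that $[a,y)$ is not good. If $y>t+p$, all positions of $[a,t]$ start squares, and we stop.
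\item By a backward query, find the largest $x$ such that $[x,y)$ is not good. Then $x\ge a$. A position $a'\in[a,\min\{x,t\}]$ starts a square exactly when $a'+p<y$. Set $a:=x+1$.
\end{enumerate}

In every iteration except the last, $U=[x,y)$ and $U+p$ form a mismatch with $x\in[s,t]$ and $y\in[s+p,t+p]$. Thus $|U|$ differs from $p$ by at most $t-s<\delta$. Such an iteration requires $\delta>1$, so $p>19\delta$ and the mismatch is near. We charge the iteration to one of $U,U+p$ that belongs to $S$.

The point with left arm $U$ is $(x,y)$. The point with right arm $U+p$ is $(x+p-|U|,x+p)$. Both lie in $B$, the second by the choice of the pieces. A fragment is the left arm of one point and the right arm of one point, and the leaves are disjoint. For a fixed leaf and candidate, the charged iterations have distinct values of $x$. So every element of $S$ is charged at most four times. By Lemma~\ref{lem:boxes} there are $\Oh(n)$ pieces, and hence $\Oh(n+|S|)$ iterations.

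Each iteration yields at most one interval of squares. By Lemma~\ref{lem:leaf}, every end of a run is an endpoint of such an interval. We test all these endpoints in constant time each, radix sort the true ends by $(p,a)$, and read off the runs.
\end{proof}

\subparagraph*{Covering the mismatches.}
For several relations a small cover is immediate.

\begin{proposition}\label{prop:easy}
For equality and for Cartesian tree, palindrome, and parameterized matching, all mismatches can be covered by $\Oh(n)$ fragments. Hence there are $\Oh(n)$ runs.
\end{proposition}
\begin{proof}
For equality, a mismatch consists of two single letters.

For Cartesian tree matching, let every position point to the nearest earlier position whose letter is not larger. For parameterized matching, let it point to the nearest earlier equal letter. Two fragments match exactly when they contain the same pointers~\cite{Park,Baker}. So in one fragment of a mismatch the last position points to the first. There are at most $n$ such fragments.

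Two strings palindrome-match when they have palindromes at the same places. So one fragment of a mismatch is a palindrome, while the other is not but becomes one when both its end letters are removed. There is at most one fragment of the latter kind for each center.
\end{proof}

By Theorem~\ref{thm:lower}, order-isomorphism has no linear cover in general. The next lemma shows that it does have one at each scale.

\begin{lemma}\label{lem:cover}
Let $F$ be a string of length at most $7K$ over $\sigma$ letters. Under order-isomorphism, the mismatches in $F$ whose fragments have length in $[K,2K)$ can be covered by $\Oh(\min\{K,\sigma^2\})$ fragments.
\end{lemma}
\begin{proof}
We may assume that $K\ge100$. Put $r=\lfloor K/20\rfloor$. In this proof a fragment $U=F[a..b]$ includes both ends, and ``between'' includes equality unless we say ``strictly''. Call $U$ \emph{tight} if $|U|\in[K,2K)$ and no letter of $F[a+1..b-1]$ is between $F[a]$ and $F[b]$. The two fragments of a mismatch agree on all comparisons except that of the first letter with the last. An inner letter between these two would determine that comparison as well, so both fragments are tight.

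A tight fragment contains a multiple $z$ of $r$ with $a<z<b$. Then $a$ is the last occurrence of its letter before $z$, and $b$ is the first occurrence of its letter after $z$. There are $\Oh(1)$ choices of $z$, and hence $\Oh(\sigma^2)$ tight fragments. It remains to find a cover of size $\Oh(K)$.

For $2r\le z<|F|-2r$, let $c[z]$ be the class of $F[z-2r..z+2r]$. The \emph{trace} of $U$ is the string $c[a+2r..b-2r]$, whose length is at least $16r$. The two fragments of a mismatch have equal traces. We distinguish three cases.

\medskip\noindent
\emph{Case 1: one of the fragments has equal end letters.} Each position starts at most one tight fragment of this kind. We put all of them in the cover.

\medskip\noindent
\emph{Case 2: the trace has no ordinary period at most $r$.} By the lemma of Fine and Wilf, this remains true after removing the last letter of the trace, or after removing the first. Assume the former, as the latter is symmetric. Let $U'$ be $U$ without its last letter. Then $\per(U')>r$, so fragments equivalent to $U'$ start more than $r$ positions apart, and $F$ contains $\Oh(1)$ of them. The two fragments of the mismatch extend the class of $U'$ in different ways. So this class is one of the $\Oh(K)$ branching nodes of the forward suffix tree of $F$. Hence there are $\Oh(K)$ possible fragments $U$, and we put all of them in the cover.

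\medskip\noindent
\emph{Case 3: all other mismatches.} From now on we consider only tight fragments with different end letters whose trace has smallest ordinary period $q\le r$. Extend the trace within $c$ as far as this period continues, and call the result the \emph{zone} of $U$. Distinct zones overlap in fewer than $2r$ positions by the lemma of Fine and Wilf, so there are $\Oh(1)$ zones. Let $\tilde c$ be the periodic extension of the zone to all integer positions. The classes $\tilde c[a]$ and $\tilde c[b]$ depend only on the trace, so they are the same for both fragments of a mismatch.

For a class $T=T[-2r..2r]$ and $0\le h\le r$, consider the positions $j\in[1,h]$ such that no letter of $T[h-2r..-1]$ is between $T[j]$ and $T[0]$. Let $N^-(T,h)$ count those with $T[j]<T[0]$, and let $N^+(T,h)$ count those with $T[j]>T[0]$. Both numbers are non-decreasing in $h$. Put
\[
\tau(T)=\min\{N^-(T,r),N^+(T,r)\},
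\]
and let $\tau'(T)$ be the value of $\tau$ on the reversal of $T$. We first show that, for every zone,
\begin{equation}\label{eq:tau}
\sum_{0\le z<|F|}\log\bigl(2+\tau(\tilde c[z])\bigr)=\Oh(K),\qquad\text{and symmetrically for }\tau'.
\end{equation}
It suffices to consider $r$ consecutive positions. By periodicity we may assume that they lie in the zone, where $\tilde c=c$. Suppose that two of them, $z_1<z_2$, have $\tau\ge k$, where $1\le k\le r$. Then $F[z_1]\ne F[z_2]$, and at least $k$ letters of $F[z_2+1..z_2+r]$ are strictly between $F[z_1]$ and $F[z_2]$. All such letters come from one range of $2r$ positions. Ordering the positions with $\tau\ge k$ by their letters, we see that there are at most $1+2r/k\le3r/k$ of them. Summing over $k=1,2,4,\ldots$ gives~\eqref{eq:tau}.

For $U=F[a..b]$, choose $h\in[0,r)$ so that $r$ divides $b+h-a$. Let $N(U)$ be $N^-(\tilde c[b],h)$ if $F[a]<F[b]$, and $N^+(\tilde c[b],h)$ otherwise. Let $\overline N(U)$ be the other of the two numbers. Call $U$ \emph{right-light} if
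\[
N(U)\le\overline N(U)\qquad\text{and}\qquad N(U)\le\tau'(\tilde c[a]).
\]
Call it \emph{left-light} if it is right-light in the reversal of $F$.

The light fragments cover all mismatches of Case 3. Indeed, the two fragments of such a mismatch have the same $\tilde c[a]$, $\tilde c[b]$, and $h$, and their values of $N$ and $\overline N$ are exchanged. The smaller of these values is at most $\tau(\tilde c[b])$. So if $\tau(\tilde c[b])\le\tau'(\tilde c[a])$, one of the fragments is right-light. Otherwise, by symmetry, one is left-light.

To count the right-light fragments, fix the zone, the position $a$, and $e=b+h$. Given $a$, there are $\Oh(1)$ choices of $e$. Let $U_1=F[a..b_1]$ and $U_2=F[a..b_2]$ be two right-light fragments with these parameters, where $e-r<b_1<b_2\le e$. We claim that
\begin{equation}\label{eq:halve}
N(U_1)\ \ge\ 1+N(U_2)+\overline N(U_2)\ \ge\ 1+2N(U_2).
\end{equation}

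Choose a multiple $t$ of $q$ such that $[e-3r+t,e+t]$ lies in the zone, and write $G[z]=F[z+t]$. For $b\in\{b_1,b_2\}$ we have $\tilde c[b]=c[b+t]$. So $N^-(\tilde c[b],e-b)$ and $N^+(\tilde c[b],e-b)$ count the positions $j\in(b,e]$, with $G[j]<G[b]$ and $G[j]>G[b]$ respectively, such that no letter of $G[e-2r..b-1]$ is between $G[j]$ and $G[b]$. Both $b_2-2r$ and $b_2-2r+t$ lie in the zone. Hence $c[b_2-2r]=c[b_2-2r+t]$, which implies
\begin{equation}\label{eq:copy}
F[e-2r..b_2]\op G[e-2r..b_2].
\end{equation}

Assume that $F[a]<F[b_1]$, the other case being symmetric. Since $U_2$ is tight, $F[b_2]<F[b_1]$. Since both fragments are tight, no letter of $F[e-2r..b_1-1]$ is between $F[a]$ and $F[b_1]$, or between $F[a]$ and $F[b_2]$. So none is between $F[b_2]$ and $F[b_1]$. By~\eqref{eq:copy} this also holds in $G$, so $N(U_1)$ counts $b_2$. Now let $j$ be counted by $N(U_2)$ or $\overline N(U_2)$. Then no letter of $G[e-2r..b_1]$ is between $G[j]$ and $G[b_2]$. Hence $G[j]<G[b_1]$, and no letter of $G[e-2r..b_1-1]$ is between $G[j]$ and $G[b_1]$. So $N(U_1)$ also counts $j$. This proves~\eqref{eq:halve}.

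By~\eqref{eq:halve}, at most $1+\log(1+\tau'(\tilde c[a]))$ right-light fragments have the fixed parameters. By~\eqref{eq:tau}, there are $\Oh(K)$ right-light fragments in total. The same holds for left-light fragments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
Let $K\le n$ be a power of two. A near mismatch with fragments of length in $[K,2K)$ spans fewer than $6K$ positions. So it lies in a fragment of length at most $7K$ that starts at a multiple of $K$. By Lemma~\ref{lem:cover}, all these mismatches are covered by
\begin{equation}\label{eq:scale}
\Oh\bigl(n\min\{1,\sigma^2/K\}\bigr)
\end{equation}
fragments. The sum over all $K$ is $\Oh(n\log\sigma)$. Theorem~\ref{thm:general} gives the upper bound, and Theorem~\ref{thm:lower} the lower bound.
\end{proof}

\section{Algorithm}\label{sec:algo}

Call an SCER \emph{sparse} if, for every string of length $m$ and every $K$, the near mismatches with shift in $[K,2K)$ can be covered by $\Oh(m)$ fragments. The fragments of these mismatches have lengths in $[K/2,4K)$, so order-isomorphism is sparse by~\eqref{eq:scale}. The relations of Proposition~\ref{prop:easy} are sparse as well. We first solve our problems for any sparse relation, given the index, and then construct the index for order-isomorphism.

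A nonempty fragment is \emph{leftmost} if no equivalent fragment starts earlier. Let $\lpf(i)$ be the length of the longest fragment starting at $i$ that is not leftmost, or 0 if there is none. Thus $[i,i+\ell)$ is leftmost exactly when $\ell>\lpf(i)$. This array is obtained in linear time by labelling each node of the forward suffix tree with its smallest leaf. Consistency gives $\lpf(i+1)\ge\lpf(i)-1$, and so
\begin{equation}\label{eq:var}
\sum_i|\lpf(i+1)-\lpf(i)|=\Oh(n).
\end{equation}

\begin{lemma}\label{lem:leftmost}
For a sparse SCER, the leftmost squares form $\Oh(n)$ disjoint intervals. Given the index, these can be found in $\Oh(n)$ time. The same holds for the leftmost squares with unequal arms.
\end{lemma}
\begin{proof}
Cut $w$ into phrases from left to right. The phrase starting at $i$ has length $\lpf(i)+1$, unless the string ends earlier. All phrases, except possibly the last, are leftmost.

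Consider a leftmost square with arm length $p\in[K,2K)$, where $K$ is a power of two. Its right arm contains no leftmost fragment, so it meets at most two phrases. One of them, say $\Phi$, has length at least $p/2$. No fragment of $\Phi$ that avoids its last position is leftmost. Hence the square contains a position $x$ that is the first or the last of $\Phi$. So $K\le2|\Phi|$, and the square lies in $[x-4K,x+4K)$.

For each phrase $\Phi$, both choices of $x$, and every power of two $K\le2|\Phi|$, apply Theorem~\ref{thm:general} to the string $[x-4K,x+4K)\cap[0,n)$ with $P=[K,2K)$. By sparsity, one call takes $\Oh(K)$ time. The total is $\sum_\Phi\Oh(|\Phi|)=\Oh(n)$. We obtain $\Oh(n)$ intervals of squares that contain all leftmost squares.

For each $p\le n$, the set $\{i:\lpf(i)<2p\}$ is a union of intervals. By~\eqref{eq:var} there are $\Oh(n)$ of these in total, and one scan of $\lpf$ finds them. We intersect the unions of the two families by radix sorting all endpoints. To require unequal arms, we also subtract the $\Oh(n)$ runs of ordinary squares. They are found in linear time from ordinary suffix trees, by Theorem~\ref{thm:general} and Proposition~\ref{prop:easy}.
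\end{proof}

The intervals give all lengths of squares and the number of non-equivalent squares. For the other two counts we move a fragment along the string. Let $\mu$ be a non-negative array with $i+\mu(i)\le n$ and $\mu(i+1)\ge\mu(i)-1$, and put $\mu(-1)=0$. In step $i=0,1,\ldots$, the \emph{sweep of $\mu$} visits the fragments $[i,i+\ell)$ for $\ell=\max\{\mu(i-1)-1,0\},\ldots,\mu(i)$. Both endpoints only move right, so there are $\Oh(n)$ moves.

\begin{proposition}\label{prop:link}
If $[j,j+\ell)$ is leftmost and $\ell\ge2$, then $[j+1,j+\ell)$ is either leftmost or visited by the sweep of $\lpf$.
\end{proposition}
\begin{proof}
If it is not leftmost, then $\lpf(j)\le\ell-1\le\lpf(j+1)$.
\end{proof}

\begin{lemma}\label{lem:count}
Given the index and the intervals of Lemma~\ref{lem:leftmost}, we can count the squares as occurrences and as words in $\Oh(n)$ time, and report either family in $\Oh(n+occ)$ time. For order-isomorphism, the same holds for squares with unequal arms.
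\end{lemma}
\begin{proof}
We use only that being a square is invariant under $\op$ and can be tested in constant time. Under order-isomorphism, being a square with unequal arms has both properties too.

Let $f(i,\ell)$ be the number of squares $(i,p)$ with $2p\le\ell$. It depends only on the class of $[i,i+\ell)$. Let $Q(i,\ell)$ count the leftmost squares among them. Then
\begin{equation}\label{eq:f}
f(j,\ell)=f(j,\lpf(j))+Q(j,\ell)\qquad\text{for }\ell\ge\lpf(j).
\end{equation}
Let $\lpf_=\le\lpf$ be the array $\lpf$ for equality. The number of occurrences is the number of leftmost squares plus $\sum_if(i,\lpf(i))$. Subtracting $\sum_if(i,\lpf_=(i))$ from it gives the number of distinct words. So it suffices to evaluate $f$ along the sweep of $\lpf$, and then along the sweep of $\lpf_=$.

We first find the leftmost equivalent of every visited fragment. This amounts to $\Oh(n)$ weighted ancestor queries on the forward suffix tree, which take $\Oh(n)$ time offline~\cite{Seeds}. When the current fragment grows, one test updates $f$. Suppose that $[i,i+\ell)$ loses its first letter. If $\ell\le1$, the new value is 0. Otherwise let $[j,j+\ell)$ be its leftmost equivalent, where $j<i$. The new value is $f(j+1,\ell-1)$. By Proposition~\ref{prop:link}, either we have already computed it, or $[j+1,j+\ell)$ is leftmost. In the second case~\eqref{eq:f} gives
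\[
f(j+1,\ell-1)=f(i,\ell)-f(j,\lpf(j))+f(j+1,\lpf(j+1))+Q(j+1,\ell-1)-Q(j,\ell).
\]
The three values of $f$ on the right are known. The difference $Q(j,\ell)-Q(j,\ell-1)$ is 1 if $[j,j+\ell)$ is a square, and 0 otherwise. For $Q(j+1,\ell-1)-Q(j,\ell-1)$, consider the intervals with $2p\le\ell-1$. The difference is the number of those that start at $j+1$ minus the number of those that end at $j$. All pairs $(j,\ell)$ are known in advance. So we get all these numbers by radix sorting the pairs together with the endpoints of the intervals.

For reporting, list the leftmost squares, of which there are at most $occ$. A leftmost square $(j,p)$ lies at depth $2p$ on the path of the suffix tree whose smallest leaf is $j$. After sorting by $(j,p)$, we insert these squares as marked nodes, and link every node to its nearest marked ancestor. Following the links from leaf $i$ gives the squares starting at $i$, by decreasing length. To report distinct words, stop once the length is at most $\lpf_=(i)$.
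\end{proof}

Crochemore et al.~\cite{Index} build the order-preserving suffix tree, with some edge labels missing, in $\Oh(n\log\log n)$ expected time or $\Oh(n\log^2\log n/\log\log\log n)$ worst-case time. Together with the lemmas above, this already answers their question, even deterministically. The following auxiliary lemma removes the remaining factor.

\begin{lemma}\label{lem:index}
The index for order-isomorphism can be built in $\Oh(n)$ expected time.
\end{lemma}
\begin{proof}
By reversal, it suffices to build the forward tree. Order the positions by letter, breaking ties by position. The \emph{code} of $[i,i+\ell)$ consists of the offsets of the predecessor and the successor of position $i+\ell$ within the fragment, and a bit telling whether the predecessor carries the same letter. Two equivalent fragments stay equivalent when extended by one letter exactly when their codes are equal. Given just one of the codes, this can be tested with $\Oh(1)$ comparisons~\cite{Kubica,Index}.

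\medskip\noindent
\emph{From codes to the tree.} We perform the sweep of $\lpf$, discovering the array as we go. For every visited fragment we record the start $j$ of its leftmost equivalent, with $j=0$ for an empty fragment. We have $\lpf(0)=0$. Let the current fragment be $[i,i+\ell)$ with $i>0$, and let $\kappa$ be its code.

If the occurrence at $j$ extends in the same way, increase $\ell$. Otherwise look up $(j,\ell,\kappa)$ in a hash table. If it stores a position $j'$, set $j:=j'$ and increase $\ell$. If not, set $\lpf(i)=\ell$, store $i$ under this key, and end the step. This is correct, because the leftmost equivalent of the extended fragment starts either at $j$, or at some $j'>j$ with $\lpf(j')=\ell$. The step also ends, with nothing stored, at the end of the string.

When the first letter is removed, Proposition~\ref{prop:link} shows that the new value of $j$ is either $j+1$ or already recorded. Comparing $\ell-1$ with $\lpf(j+1)$ tells us which. Finally, leaf $i$ branches off at depth $\lpf(i)$ from the path whose smallest leaf is the last $j$ of step $i$. Radix sorting these pairs gives the tree. The procedure also works on a sequence of strings, if a fragment that crosses a boundary is equivalent only to itself.

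\medskip\noindent
\emph{From sorting to codes.} Divide the sweep into phases. A phase that begins at a nonempty fragment $[a,b)$ of length $K$ lasts for $K$ moves, and requests the sorted order of the positions $[a,b+K]$. During the phase the fragment is $[a',b')$ with $a\le a'\le b\le b'\le b+K$. The neighbours of each $b'$ among $[b,b')$ are precomputed by deleting positions from a sorted list, from right to left. The set $[a',b)$ only loses elements, so neighbours in it are found in amortized constant time by interval union-find~\cite{GT}. Thus the sweep takes linear time apart from sorting, and the requests have linear total length.

Let $D=\lceil n^{1/5}\rceil$. Radix sort serves a request of length $\Omega(D)$ in linear time. Shorter requests have to be served together.

\medskip\noindent
\emph{Depths up to $D$.} Form the \emph{chunks} $[kD,kD+2D)\cap[0,n)$, and replace the letters of each chunk by their ranks in it, using one radix sort. We build the tree of the sequence of chunks, taken in random order and divided into batches of $D$.

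For each batch, first make a trial sweep of every chunk as if it directly followed the previous batches, writing to private tables. Run the trials in parallel. When all unfinished trials wait for a sort, serve their requests by one radix sort on pairs consisting of a chunk number and a rank. There are $\Oh(D)$ rounds, each with overhead $\Oh(D)$. So the trials take $\Oh(D^2)$ time per batch, and $\Oh(n)$ in total. Then sweep the chunks of the batch one after another, reusing the codes from the trials. Any other code is computed by a scan in $\Oh(D)$ time.

Consider a chunk of batch $t$. It needs scans only if one of its at most $2D$ suffixes has a longer match in another chunk of batch $t$ than in all previous batches. Condition on the set of the other chunks in the first $t$ batches, and fix one that gives the longest match for this suffix. It belongs to batch $t$ with probability at most $1/t$. The scans for one chunk cost $\Oh(D^2)$. So their expected total cost is
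\[
\sum_t D\cdot\frac{2D}{t}\cdot\Oh(D^2)=\Oh(D^4\log n)=\Oh(n).
\]
For each position $i$, keep its leaf from the chunk starting at $D\lfloor i/D\rfloor$. This gives the suffix tree of $w$ down to depth $D$. In particular, it gives the leftmost equivalent of every fragment of length $D$, and the branching point of every leaf $i$ with $\lpf(i)<D$.

\medskip\noindent
\emph{Greater depths.} Perform the sweep of $\max\{\lpf(i),D\}$ over the positions $i\le n-D$. At length $D$, take $j$ from the previous stage, and end the step if $j=i$. From length $D$ on, proceed as before. Every hash table entry or recorded value that is needed concerns a fragment of length at least $D$, so this sweep creates it. Codes are needed only for such fragments, so all sorting requests have length $\Omega(D)$. This gives the remaining branching points in $\Oh(n)$ expected time.
\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:leftmost}, \ref{lem:count}, and~\ref{lem:index}. Theorem~\ref{thm:other} follows from Theorem~\ref{thm:general}, Proposition~\ref{prop:easy}, and Lemmas~\ref{lem:leftmost} and~\ref{lem:count}. We also obtain all runs of op-squares in $\Oh(n\log\sigma)$ expected time, which is worst-case optimal by Theorem~\ref{thm:lower}.

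\section{Open Problems}

Lemma~\ref{lem:leftmost} needs a sparse relation. Can non-equivalent squares be counted in linear time for every SCER, given the index? It would also be interesting to know whether the $\Oh(n\log n)$ time algorithm of Gourdel et al.~\cite{Gourdel} for all op-periods with all their shifts can avoid listing the runs, and so be made linear.

\end{document}
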